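# String lengths and quark scaling in stringy quark matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The string energy distribution needed in non-extensive quark coalescence is derived from the many-body string-flip energy, with no mean-field or nearest-neighbour approximation. It has the form $m^{D-1}e^{-m/T}\Phi$, with $D=3$ for mesons and $D=6$ for baryons. We prove that $\Phi$ lies between two constant multiples of functions $\exp[-\mathrm{const}\,(m/m_c)^3]$, where $m_c=(\sigma^3/\rho T)^{1/2}$. The bounds hold at every activity and are uniform in the dilute limit. A fractional string dimension can therefore only be a crossover effect. The string factor violates the quark scaling of Tsallis spectra at order $p^{-3}$ for mesons and $p^{-6}$ for baryons.

## 1. Introduction

Quark coalescence relates the power-law tails of hadron spectra to those of quark matter. If the quarks follow a Tsallis distribution with parameter $q$, a hadron made of $n$ of them has $q_H-1=(q-1)/n$ [1,2]. Biró and Ürmössy [1] found that the underlying product rule fails at low momenta, and assigned the missing energy to a string of tension $\sigma$. For its energy $m$ they assumed

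$$g(m)\propto m^{d-1}e^{-(m/m_0)^d},\tag{1}$$

and fitted $d=1.30$, $1.60$ and $1.67$ to pion, kaon and antiproton data.

This form goes back to Ref. [3], where a growing string is caught by one of a set of uncorrelated charges. Straight growth gives $d=1$ and isotropic growth gives $d=3$. The second case is the nearest-neighbour distribution [4], which is still used in current density functionals for quark matter [5]. These treatments neglect that each charge ends exactly one string, so that one change of partners forces others.

The string-flip model [6,7] includes this constraint by always choosing the shortest grouping of all charges. Its ground state has been studied by variational Monte Carlo methods [8], and a thermal flip-flop gas was considered in Ref. [9]. Shortest matchings of independent random points are studied in probability theory [10], but in matter the points are correlated by the string energy itself. We know of no earlier determination of the thermal length distribution in this model.

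In this paper we determine its exact power at short lengths, its exact exponent at long lengths, and the density dependence of the cut-off. We then use it in place of eq. (1) in the coalescence formula. The standard tools we borrow are particle insertion [11], superadditivity of partition functions [12], and the rigidity of a transport potential near a transport ray [13,14].

## 2. Insertion probability and pressure of the string gas

We consider two kinds of classical matter in a cube $\Lambda$. In mesonic matter ($n=2$), $N$ quarks and $N$ antiquarks are grouped into quark–antiquark pairs. In baryonic matter ($n=3$), $3N$ quarks are grouped into triples. A cluster $h=(x_1,\dots,x_n)$ has string length

$$\ell(h)=\min_J\sum_i|x_i-J|.$$

The minimizing point $J$ is its junction; for a pair we take the midpoint. Let $W$ be the smallest total length over all groupings. The statistical weight is

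$$e^{-\sigma W/T}\prod_i f(E_i),\qquad f(E)=(1+aE)^{-1/aT},\qquad q=1+aT<4/3 .$$

Momenta are independent of positions, and integrating them out leaves an activity $z$ per particle. We measure lengths in units of $T/\sigma$, so that $\ell=m/T$. The grand partition function of a region $A$ is

$$Z(A)=\sum_N\frac{z^{nN}}{s_N}\int_{A^{nN}}e^{-W},\qquad s_N=(N!)^2\ \text{ or }\ (3N)!\,.\tag{2}$$

The shortest grouping is unique almost everywhere. To see this, note that a cluster length is a distance, a sum of two distances, or the Fermat expression $[\frac12\sum_{i<j}|x_i-x_j|^2+2\sqrt3\,\mathrm{Area}]^{1/2}$. All these are analytic on the connected set where no three particles are collinear. A tie on a set of positive measure would thus give an identity between two sums of such terms. A Fermat term is singular when its own triple becomes collinear, and a distance is singular when its ends meet. Both sums would have the same terms, so the groupings would coincide.

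We can therefore rewrite eq. (2) as a gas of clusters:

$$Z(A)=\sum_N\frac1{N!}\int\chi(h_1,\dots,h_N)\prod_i\nu(dh_i),\qquad \nu(dh)=\eta\,d^3J\,G_D(\ell)\,d\ell\,d\Omega .\tag{3}$$

Here $\chi=1$ if the clusters form the shortest grouping of their particles, and $\chi=0$ otherwise. In the first case we call the configuration optimal. The number of relative coordinates is $D=3(n-1)$, and

$$G_D(\ell)=\frac{\ell^{D-1}e^{-\ell}}{(D-1)!}.$$

The measure $d\Omega$ is a probability measure on shapes and orientations. The parameter $\eta\propto z^n$ is the density the clusters would have without flips; for mesons $\eta=8\pi z^2$.

Let $Z[\mathcal C]$ be the sum (3) restricted to a set $\mathcal C$ of clusters. We need three properties.

(i) Any part of an optimal configuration is optimal. Hence $Z[\mathcal C\cup\mathcal C']\le Z[\mathcal C]\,e^{\nu(\mathcal C')}$. For the same reason, the $k$-cluster densities of any restricted ensemble are at most $\nu^{\otimes k}$.

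(ii) Two neutral sets of particles can always be grouped separately, so $W$ is subadditive. By eq. (2), $Z(A\cup A')\ge Z(A)Z(A')$ for disjoint regions.

(iii) Shrinking one cluster uniformly towards its junction preserves optimality. The length of the given grouping falls by the total displacement of the particles, and no other grouping can fall by more.

By eq. (3) the density of clusters is $\nu(dh)\varphi(h)$, where

$$\varphi(h)=\langle\chi(\omega\cup h)\rangle$$

is the probability that $h$ can be inserted into an equilibrium configuration $\omega$ without causing a flip. We set $\varphi=0$ if $h$ leaves $\Lambda$.

Average $\varphi$ over $J\in\Lambda$ and over $\Omega$. By (iii), the result is a non-increasing function of $\ell$ with values in $[0,1]$. Such functions converge pointwise along subsequences as $\Lambda$ grows (Helly's theorem). Let $\Phi$ be any such limit; we do not need it to be unique. The cluster density and the length distribution are

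$$\rho=\eta\int_0^\infty G_D\Phi\,d\ell,\qquad g(\ell)=\frac\eta\rho\,G_D(\ell)\,\Phi(\ell).\tag{4}$$

**Our main result is the following. Fix any $\eta_1>0$. There are constants $c,C>0$, depending only on $\eta_1$, such that for both kinds of matter, all $0<\eta\le\eta_1$ and all $\ell>0$,**

$$c\,e^{-C\eta^{3/2}\ell^3}\le\Phi(\ell)\le C\,e^{-c\,\eta^{3/2}\ell^3}.\tag{5}$$

The upper bound is proved in Section 3 and the lower bound in Section 4. The values of $c$ and $C$ may change from line to line. Equations (4) and (5) give $c\eta\le\rho\le\eta$.

Monotonicity alone already constrains the equation of state. Weighting $G_D$ by a non-increasing function lowers its mean, so $\langle\ell\rangle\le D$. Rescaling the coordinates in eq. (2) gives the pressure $P=T\,\partial\ln Z/\partial|\Lambda|$, and therefore

$$\frac PT=n\rho-\frac13\rho\langle\ell\rangle\ \ge\ \rho .\tag{6}$$

For massless Boltzmann quarks the energy per particle is at most $3T+DT/n$. This is $4.5T$ in mesonic and $5T$ in baryonic matter. The mean-field state with $P=0$ and energy $6T$ per particle [1,15] does not occur in this model.

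## 3. Suppression of long strings

A long string is stable only if it aligns the strings in a large region around it. We first show this geometrically and then estimate the probability of the alignment.

Every cluster consists of legs, each joining a quark $x$ to a sink $y$. The sink is the antiquark in a meson, and the junction, counted three times, in a baryon. In an optimal configuration the legs form a shortest assignment of quarks to sinks, because a shorter assignment would give a shorter grouping.

Kantorovich–Rubinstein duality [13] states that the shortest assignment length equals the maximum of $\sum[u(x)-u(y)]$ over functions with $|u(w)-u(w')|\le|w-w'|$. A maximizing $u$ therefore satisfies

$$u(x)-u(y)=|x-y|\quad\text{on every leg}.\tag{7}$$

Suppose that $\omega\cup h$ is optimal. The longest leg of $h$ has length $r\ge\ell/3$. Put its sink at the origin and its quark at $re$, with $|e|=1$, and set $u(0)=0$. Write $w=w_\perp+te$ and define

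$$v(w)=t-u(w).$$

The function $v$ is non-decreasing in $t$. From $r-|re-w|\le u(w)\le|w|$ we obtain

$$|v(w)|\le\frac{3w_\perp^2}{2r}\qquad\text{for } r/3\le t\le 2r/3.\tag{8}$$

Take $b\ge1$ and $0<\varepsilon\le1$, to be fixed below, and put

$$b'=b^2/\varepsilon,\qquad j=\lfloor r/(18b')\rfloor .$$

Assume $j\ge1$. Arrange $j\times j$ columns of cross section $b\times b$, parallel to $e$, in a square centred on the leg. In each column stack $j$ boxes of height $b'$, starting at $t=r/3+b'$. The stack, extended by $b'$ at both ends, lies in the range of eq. (8). The boxes depend only on $h$. They lie inside $\Lambda$ unless $h$ is within a distance of order $\ell$ of the walls, and this layer does not contribute to $\Phi$.

On the axis of any column $w_\perp^2\le j^2b^2/2$, so eq. (8) gives $|v|\le j\varepsilon/24$. For each box let $w_-$ and $w_+$ be the points of this axis a distance $b'$ below and above the box. The intervals $[w_-,w_+]$ overlap at most threefold, so in each column

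$$\sum_{\rm boxes}[v(w_+)-v(w_-)]\le j\varepsilon/4 .$$

At least half of the $j^3$ boxes thus have $v(w_+)-v(w_-)\le\varepsilon/2$. Call these boxes good.

For $w$ in a box, $|w-w_\pm|\le|t-t_\pm|+b^2/(4b')$. The Lipschitz condition then gives

$$v(w_-)-\varepsilon/4\le v(w)\le v(w_+)+\varepsilon/4 .$$

So $v$ varies by at most $\varepsilon$ in a good box. By eq. (7), every leg of a cluster inside such a box obeys

$$|x-y|-(x-y)\cdot e=v(y)-v(x)\le\varepsilon.\tag{9}$$

Call a cluster aligned if all its legs obey this inequality. Let $\alpha(\varepsilon)$ be the aligned fraction under $G_D\,d\ell\,d\Omega$. Exact alignment has probability zero, so $\alpha(\varepsilon)\to0$ as $\varepsilon\to0$.

We now fix $k$ of the boxes, with union $U$, and let $Q$ denote one box. A cluster is of one of three types: it has no particle in $U$, it lies inside one chosen box, or it has one particle in a chosen box and another outside that box.

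Aligned clusters inside $Q$ have measure at most $\alpha\eta|Q|$. For a fixed shape, the translations that put one given particle inside $Q$ and another outside fill a volume of at most $\sqrt3\,\ell|Q|/b$. Clusters of the third type therefore have measure at most $C_0\eta|Q|/b$ per box, with an absolute constant $C_0$. By (i), the configurations in which all clusters inside the chosen boxes are aligned have total weight at most

$$Z(\Lambda\setminus U)\exp\big[k\eta|Q|(\alpha+C_0/b)\big].\tag{10}$$

For comparison, (ii) gives $Z(\Lambda)\ge Z(\Lambda\setminus U)\,Z(Q)^k$. The box $Q$ contains at least $|Q|/8$ disjoint unit cubes. Keeping only the terms $N=0,1$, each cube has $Z\ge1+c_1\eta$ with an absolute constant $c_1>0$. Hence

$$\ln Z(Q)\ge\kappa\eta|Q|,\qquad \kappa=\frac{\ln(1+c_1\eta_1)}{8\eta_1}.\tag{11}$$

Choose $\varepsilon$ so that $\alpha\le\kappa/4$. Then choose $b=b_0\eta^{-1/4}$, with $b_0$ so large that for all $\eta\le\eta_1$

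$$b\ge1,\qquad C_0/b\le\kappa/4,\qquad \kappa\eta|Q|=\kappa b_0^4/\varepsilon\ge8 .$$

By eqs. (10) and (11), the probability of alignment in the $k$ chosen boxes is at most $e^{-4k}$. There are at most $2^{j^3}$ possible sets of good boxes, each with $k\ge j^3/2$. Thus

$$\varphi(h)\le2^{j^3}e^{-2j^3}\le e^{-j^3},$$

and the last bound is trivial for $j=0$. Since $b'=b_0^2\eta^{-1/2}/\varepsilon$, we have $j^3\ge c\,\eta^{3/2}\ell^3-1$. This proves the upper bound in eq. (5).

## 4. Survival of long strings

At densities bounded away from zero it suffices to isolate one quark. Let $\mathcal B$ be a ball of radius $\ell+2$. Consider configurations with exactly $n$ particles in $\mathcal B$: one quark within distance $1$ of the centre, and its $n-1$ potential partners in the outer shell of thickness $1$. The central quark is at least $\ell$ away from every other particle. Its cluster has length at least $\ell$, however the particles are grouped.

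By subadditivity of $W$, these configurations have weight at least $c\eta\,e^{-3(\ell+2)}Z(\Lambda\setminus\mathcal B)$. By (i), $Z(\Lambda)\le Z(\Lambda\setminus\mathcal B)\,e^{n\eta|\mathcal B|}$. Integrating the resulting probability over the centre of $\mathcal B$ bounds the density of clusters of length at least $\ell$ from below. Therefore

$$\Phi(\ell)\ge\int_\ell^\infty G_D\Phi\,d\ell'\ge c\,e^{-3\ell-C\eta\ell^3}.\tag{12}$$

Since $\ell\le1+\ell^3$, this proves the lower bound in eq. (5) for $\eta\ge\eta_0:=2^{-D-16}/\pi$.

For $\eta<\eta_0$ an empty ball is too costly. We show that thin empty tubes are enough, even against rearrangements of arbitrarily many clusters.

Let $\omega$ be optimal and $\omega\cup h$ not optimal, with $h=(x_1,\dots,x_n)$. Form a graph whose vertices are the old clusters and the new clusters of a shorter grouping. Each particle is an edge joining its old cluster to its new one. Components not containing $h$ cannot lower the length, because $\omega$ is optimal. So the component of $h$ lowers it. Let its other old clusters have junctions $J_1,\dots,J_k$ and lengths $\ell_1,\dots,\ell_k$, where $k\ge1$.

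This component stays connected when $h$ is removed. Indeed, the graph is bipartite and every vertex has $n$ edges. Each remaining piece therefore sends a positive multiple of $n$ edges to $h$, and there can be only one piece.

The new strings of the component, together with the old strings other than those of $h$, thus form a connected network. It contains $x_1,\dots,x_n$ and $J_1,\dots,J_k$, and its length is less than $\ell+2\sum_j\ell_j$.

Take a spanning tree of this network, and a vertex $J'$ whose tree paths to the $x_i$ share no edge. These paths have total length at least $\ell$, so the side branches have total length less than $2\sum_j\ell_j$. Walk from $J'$ to each $x_i$, traversing every side branch twice, and shorten the walks so that each $J_j$ is visited once. We obtain $n$ polygonal lines from $J'$ to the $x_i$, whose intermediate vertices are the $J_j$. Their total length is $\ell+X$, with

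$$X<4\sum_j\ell_j.\tag{13}$$

Because the junction $J$ of $h$ minimizes the length, there are vectors $e_i$ with

$$|e_i|\le1,\qquad \sum_ie_i=0,\qquad e_i\cdot(x_i-J)=|x_i-J| .$$

Hence $\sum_ie_i\cdot(x_i-J')=\ell$, wherever $J'$ lies. If $s$ runs over the directed segments of line $i$, then

$$X=\sum_i\sum_s\big(|s|-s\cdot e_i\big),\tag{14}$$

and every term is non-negative. For $X_0>0$ define the tubes

$$\mathcal E=\bigcup_i\{x_i-w:\ |w|\le\ell+X_0,\ \ |w|-w\cdot e_i\le X_0\}.$$

In each tube, the component of $w$ perpendicular to $e_i$ has square at most $2X_0(\ell+X_0)$. Thus

$$|\mathcal E|\le4\pi nX_0(\ell+X_0)^2.\tag{15}$$

By (i), the probability that no junction of $\omega$ lies in $\mathcal E$ is at least $e^{-\eta|\mathcal E|}$. We condition on this event. By eq. (14), $X\le X_0$ would put every $J_j$ in $\mathcal E$, so now $X>X_0$. Together with eq. (13) this gives, for any $0<\gamma\le1/16$,

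$$1\le\exp\Big[\frac{4\sum_j\ell_j-X}{8}+\frac{X-X_0}{16}\Big]=e^{\gamma\ell-X_0/16}\prod_je^{\ell_j/2}\prod_{i,s}K_i(s),\tag{16}$$

where

$$K_i(s)=\exp\big[-|s|/16+(1/16-\gamma)\,s\cdot e_i\big]\le1 .$$

The elementary integral $\int e^{-\beta|s|+\xi\cdot s}d^3s=8\pi\beta/(\beta^2-\xi^2)^2$ gives $\int K_i\,d^3s\le128\pi/\gamma^2$. Also $\int G_D(\ell')e^{\ell'/2}d\ell'=2^D$.

Drop from eq. (16) the factors of the $n$ segments starting at $J'$. What remains depends only on $n$ ordered lists of distinct clusters. Its sum over all such lists is at least $1$ whenever a flip occurs. We bound the mean of this sum by (i), integrating the junctions successively from each $x_i$. Each cluster contributes at most $2^D\eta\cdot128\pi/\gamma^2$.

Choose $\gamma^2=2^{D+8}\pi\eta$, which is allowed for $\eta\le\eta_0$. The factor per cluster is then $1/2$, and each list sums to at most $2$. The conditional probability of a flip is at most $2^ne^{\gamma\ell-X_0/16}$. With $X_0=16(\gamma\ell+B)$ and any $B>0$, we arrive at

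$$\varphi(h)\ge(1-8e^{-B})\,e^{-\eta|\mathcal E|}.\tag{17}$$

Take $B=3$, so that the prefactor exceeds $1/2$. By eq. (15),

$$\eta|\mathcal E|\le C\eta(\gamma\ell+1)(\ell+1)^2\le C\big(1+\eta^{3/2}\ell^3\big).$$

This completes the proof of eq. (5). Letting first $\eta\to0$ and then $B\to\infty$ in eq. (17) also shows that $\Phi(\ell)\to1$ at each fixed $\ell$ in the dilute limit.

## 5. Quark scaling with the derived string distribution

We keep the hadronization rule of Ref. [1], eq. (10) there. The constituents share the hadron momentum $p$ equally, and every string carrying at least the missing energy $\Delta$ contributes with the same weight. With the constant normalization removed,

$$R(p)=\frac{f_H(E_H)}{\prod_if(E_i)}=S(\Delta/T),\qquad S(\ell)=\int_\ell^\infty g\,d\ell',\tag{18}$$

where

$$\Delta=\sqrt{p^2+m_H^2}-\sum_i\sqrt{p^2/n^2+m_i^2}.$$

We consider $\Delta>0$. For equal quark masses eq. (18) reads

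$$f_H\propto\Big[1+\frac an(E_H-\Delta)\Big]^{-n/aT}S(\Delta/T).$$

The first factor has $q_H-1=(q-1)/n$. The violation of the product rule is entirely contained in $S$.

Since $\Phi$ is non-increasing, $S$ is at most the tail of $G_D$:

$$S(\ell)\le e^{-\ell}\sum_{k=0}^{D-1}\frac{\ell^k}{k!}.\tag{19}$$

Write $\asymp$ for equality up to factors between $c$ and $C$. Then

$$-\ln S(\ell)\asymp\begin{cases}\ell^D,&\ell\le1,\\[2pt] \ell+\eta^{3/2}\ell^3,&\ell\ge1.\end{cases}\tag{20}$$

For $\ell\le1$ this follows because $g\asymp\ell^{D-1}$ there and $S(1)\ge c$. For $\ell\ge1$, the upper bound follows from $S(\ell)\ge c\,e^{-\ell}\Phi(\ell+1)$ and eq. (5). For the lower bound, eq. (19) gives $-\ln S\ge c\ell$, while $S\le C\Phi$ gives $-\ln S\ge c\eta^{3/2}\ell^3-C$. The first inequality absorbs the constant in the second.

At large momentum $\Delta\simeq\mu_H^2/2p$, where $\mu_H^2=m_H^2-n\sum_im_i^2$ is assumed positive. Equation (4) then yields the exact leading behaviour

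$$R(p)=1-\frac{K+o(1)}{D!}\Big(\frac{\mu_H^2}{2pT}\Big)^{D},\qquad K=\frac{\eta\,\Phi(0^+)}{\rho}.\tag{21}$$

Here $1\le K\le C$, and $K\to1$ in the dilute limit. Since the strings are flavour blind, $K$ is the same for all mesons.

## 6. Results

In physical units, with $\rho$ the number of clusters per volume, the string energy distribution is

$$g(m)\propto m^{D-1}e^{-m/T}\,\Phi,\qquad c\,e^{-C(m/m_c)^3}\le\Phi\le C\,e^{-c(m/m_c)^3},\qquad m_c=\sqrt{\frac{\sigma^3}{\rho T}} .$$

This replaces the fitted ansatz (1). Its consequences are as follows.

**String dimension.** The Weibull index is $3$ for short meson strings, $6$ for short baryon strings, and $3$ for long strings of both kinds. In dilute matter eq. (20) has an intermediate range $1\ll m/T\ll\eta^{-3/4}$ with index $1$. As $\eta\to0$, the local index $d\ln(-\ln S)/d\ln m$ tends to that of $G_D$, which takes every value between $D$ and $1$. Values like those fitted in Ref. [1] can thus occur over a finite window, but they do not describe either end of the distribution.

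**Cut-off length.** The cubic cut-off sets in at the length $(\sigma/\rho T)^{1/2}$. The nearest-neighbour formula [3–5] places it at $\rho^{-1/3}$. In dilute matter that formula overestimates the coefficient of $m^3$ by a factor of order $\eta^{-1/2}$.

**Quark scaling.** The string factor approaches unity as $p^{-3}$ for mesons and as $p^{-6}$ for baryons. The fitted forms would give powers between $p^{-1.30}$ and $p^{-1.67}$. For any two mesons with positive $\mu_H^2$, the ratio of the violations $1-R$ tends to the ratio of their values of $\mu_H^6$, independently of density. Equation (19) bounds $R$ at every momentum with no fitted string parameter.

**Mean string energy.** At every density $\langle m\rangle\le3T$ for mesons and $\langle m\rangle\le6T$ for baryons. The pressure never falls below that of an ideal gas of the clusters.

These statements concern classical matter with straight strings, and the mesonic and baryonic ensembles are treated separately. The Tsallis quark spectrum and the rule (18) are inputs taken from Ref. [1], and no new fit to data is made. The constants in eq. (5) are not sharp, and we do not control their behaviour as $\eta_1\to\infty$.
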